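# On the Secure Degrees of Freedom of MIMO Gaussian Wiretap Networks with Relays and Cooperating Terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a fully connected Gaussian network of multi-antenna, full-duplex terminals. Each terminal has at most one message, must decode some of the other messages, and must remain ignorant of some others. Every terminal may adapt its transmission to what it has heard, so relaying, over-the-air feedback and key exchange are all allowed. We determine the secure degrees of freedom (s.d.o.f.) region for any number of terminals, all antenna numbers and almost every constant channel. The region is described by a finite linear program over the dimensions of aligned signal and jamming subspaces. It is achieved by encoders that ignore their received signals. As applications, we give closed forms for the MIMO relay-eavesdropper channel, for untrusted single-antenna relays, and for a large class of MIMO multiple access wiretap channels with cooperating users.

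## I. Introduction

Wyner's wiretap channel [1] showed that a channel can itself keep a message confidential. When the eavesdropper is strong, other terminals can assist by jamming it [2]. A helper that also listens has more options: it can forward the message, send noise correlated with that of the source, or agree on a key. These options have been studied for the relay-eavesdropper channel [3], the multiple access wiretap channel with generalized feedback [4], untrusted relays [5] and two-way channels [2], [6]. The secrecy capacities of these models are unknown in general.

At high power, much is known when the transmitters do not listen. For single-antenna terminals, [7], [8] determine the secure degrees of freedom (s.d.o.f.) of the wiretap channel with helpers, the multiple access wiretap channel and the interference channel. For multi-antenna terminals and one helper, [9] finds the s.d.o.f. under Gaussian signaling, and [10] finds it over all codes. The work of [11] gives the sum s.d.o.f. of the two-user multiple access wiretap channel when all legitimate terminals have equally many antennas. These converses use the independence of the channel inputs, which fails once the transmitters hear one another. Without secrecy constraints, [12] shows that relays, feedback and cooperation do not increase the degrees of freedom of fully connected networks with single-antenna sources and destinations. That result does not address keys or correlated jamming.

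In this paper, we determine the s.d.o.f. region of fully connected multi-input multi-output (MIMO) networks in which every terminal may listen and adapt. To our knowledge, this was open even for the MIMO relay-eavesdropper channel with one relay.

Our starting point is an idea of Li, Chen, Fang and Petropulu [9]. They replace rate maximization by a problem about subspaces, in which jamming covers the message at the eavesdropper and avoids it at the legitimate receiver. We introduce a network version of that problem, in which both requirements are only dimension counts and need only hold on average. We first prove that every adaptive code yields a feasible point. We then show that every feasible point is achievable without adaptation. For example, if $K$ single-antenna users cooperate over the air, and the receiver and the eavesdropper have $N_b\le K$ and $N_e<K$ antennas, then the sum s.d.o.f. is
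$$\Big(\frac1{N_b}+\frac1{K-N_e}-\frac1K\Big)^{-1}.$$

Several of our tools come from earlier work. The converse uses dependence balance [13] and the Harder–Narasimhan construction [14]. A related subspace criterion for entropy inequalities appears in [15]. The achievability proof uses the dimension count for general quiver representations [16] and a minimum-norm argument in the spirit of [17]. Separating messages from interference by means of poles resembles cross subspace alignment [18]. The modulation follows asymptotic and real interference alignment [19], [20], and its analysis relies on a Diophantine theorem of [21].

Section II sets up the model. Section III treats a single message, and Section IV treats the general network. Section V evaluates the formulas and Section VI concludes. The longer proofs are in the appendices.

*Notation:* We write $a^+=\max(a,0)$, and logarithms are in base 2. For a vector $x$ and a subspace $V$, $x/V$ is the projection of $x$ on $V^\perp$, and $\lfloor x\rfloor$ rounds down all real and imaginary parts. The subscript $-i$ refers to all terminals other than $i$.

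## II. System Model and Problem Statement

There are $K$ terminals. Terminal $i$ has $M_i\ge0$ transmit antennas and $N_i\ge0$ receive antennas. After subtracting its own signal, terminal $k$ observes
$$Y_k(t)=\sum_{i\ne k}H_{ki}X_i(t)+Z_k(t),\qquad t=1,\dots,n. \tag{1}$$
The channel $H=(H_{ki})$ is constant and known to all. The noises $Z_k(t)\sim\mathcal{CN}(0,I)$ are independent across terminals and time. Each input has average power at most $P$.

Terminal $i$ holds a uniform message $W_i$ of rate $R_i$ and unlimited private randomness. Together these are denoted by $U_i$, and the $U_i$ are independent. The input $X_i(t)$ is an arbitrary function of the view
$$\Omega_i(t)=(U_i,Y_i^{t-1}).$$

For each $k$, the other terminals are partitioned into three sets $\mathcal D_k$, $\mathcal C_k$ and $\mathcal O_k$. Terminal $k$ must decode $W_{\mathcal D_k}$ from $(U_k,Y_k^n)$ with vanishing error probability, and we require
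$$\tfrac1n I(W_{\mathcal C_k};U_k,Y_k^n)\to0. \tag{2}$$
Nothing is required for $\mathcal O_k$. A terminal that lies in no $\mathcal D_k$ has no message. Thus a trusted relay has no message and $\mathcal D_k=\mathcal C_k=\emptyset$, while an external eavesdropper has $M_k=0$ and $\mathcal D_k=\emptyset$. All terminals follow the protocol.

The s.d.o.f. region $\mathcal R$ is the closure of the set of limits $d_i=\lim_{P\to\infty}R_i(P)/\log P$ of achievable rates. Our goal is to find $\mathcal R$ for almost every $H$.

## III. Relay-Assisted MIMO Wiretap Channel

We begin with one message. The source has $N_a$ transmit antennas. The legitimate receiver and the eavesdropper have $N_b\ge1$ and $N_e$ receive antennas, and they do not transmit. There are $L\ge1$ trusted relays. The relays and the source may have any numbers of receive antennas.

Let $H_i$ and $G_i$ be the channels from relay $i$ to the legitimate receiver and to the eavesdropper. Let $G_0$ be the channel from the source to the eavesdropper, and let $G_i'$ be $G_i$ followed by projection on $\mathrm{span}(G_0)^\perp$. Put
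$$d_0=(N_a-N_e)^+,\qquad N_e'=(N_e-N_a)^+.$$
For a choice of jamming subspaces $S_1,\dots,S_L$ at the relays, define
$$b=\dim\sum_iH_iS_i,\qquad c=\sum_i\dim S_i-\dim\sum_iG_i'S_i .$$
Here $b$ is the cost of the jamming at the legitimate receiver. The number $c$ counts the jamming dimensions that fall within the source's span at the eavesdropper. With $\mathcal P_0$ the convex hull of all pairs $(b,c)$, we introduce the problem
$$d^\star=\max_{(b,c)\in\mathcal P_0}\ \min\{N_a,\ N_b-b,\ d_0+c\}. \tag{3}$$

The first lemma below identifies $d^\star$ with the s.d.o.f., and the second computes it in two cases.

**Lemma 1.** *For almost every channel, the s.d.o.f. equals $d^\star$.*

*Proof:* See Appendix A. ∎

**Lemma 2.** *For almost every channel, the following hold. For one relay with $N_j$ transmit antennas,*
$$d^\star=\min\Big\{N_a,\ N_b,\ (N_a+N_j-N_e)^+,\ \frac{N_b+d_0+(N_j-N_b-N_e')^+}{2}\Big\}. \tag{4}$$
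*For $L$ relays with one transmit antenna each, put $L'=(L-N_e')^+$ and $N_b'=\min\{N_b,L\}$. Then*
$$d^\star=\min\Big\{N_a,\ N_b,\ (N_a+L-N_e)^+,\ \frac{N_bL'+N_b'd_0}{L'+N_b'}\Big\}. \tag{5}$$

*Proof:* For one relay, $c=\dim(S_1\cap\ker G_1')$. The space $\ker G_1'$ has dimension $c_1=(N_j-N_e')^+$, and its intersection with $\ker H_1$ has dimension $c_0=(N_j-N_b-N_e')^+$. Hence $c\le\min\{c_1,c_0+b\}$. Averages of these two subspaces attain $c=c_0+b$ for $0\le b\le c_1-c_0$. Maximizing over $b$ gives (4).

If $j$ single-antenna relays are active, then $b=\min\{j,N_b\}\ge N_b'j/L$ and $c=(j-N_e')^+\le L'j/L$. Both are equalities for $j=0$ and $j=L$. It therefore suffices to take $(b,c)=x(N_b',L')$ with $0\le x\le1$. Maximizing over $x$ gives (5). ∎

**Theorem 1.** *For almost every channel, the s.d.o.f. of the full-duplex MIMO relay-eavesdropper channel is (4). With $L$ single-antenna relays it is (5).*

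*Proof:* This follows from Lemmas 1 and 2. ∎

*Remark:* The value (4) does not depend on how many receive antennas the relay has. With none, the model is that of [10]. Theorem 1 shows that no relaying strategy improves on that value.

## IV. General MIMO Wiretap Networks

### A. The subspace problem

A *configuration* consists of jamming spaces $J_i$, signal spaces $S_i$ and interference spaces $B_k\subseteq\mathbb C^{N_k}$ such that
$$J_i\subseteq S_i\subseteq\mathbb C^{M_i},\qquad H_{ki}J_i\subseteq B_k\ \ (i\in\mathcal D_k),\qquad H_{ki}S_i\subseteq B_k\ \ (i\in\mathcal C_k\cup\mathcal O_k). \tag{6}$$
We also use $J_i,S_i,B_k$ as names for the vertices of a directed graph. Its arrows are the inclusions in (6): $J_i\to S_i$ carries the identity, and an arrow from $J_i$ or $S_i$ to $B_k$ carries $H_{ki}$. Configurations are closed under sums and intersections.

A nested chain of distinct configurations has one of finitely many dimension patterns. For each pattern, the channels that admit it form an algebraic set, because flag varieties are projective. Call $H$ *generic* if it lies in none of those sets that are proper. Almost every $H$ is generic, and a pattern admitted by a generic channel is admitted by every channel.

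Let $\mathcal P$ be the convex hull of the vectors $(\dim J_i,\dim S_i,\dim B_k)_{i,k}$ of the configurations of a generic channel. Let $\mathcal R^\star$ be the set of $d$, with $d_i=0$ for terminals without a message, for which the following problem is feasible:
$$\text{find}\quad(a,s,b)\in\mathcal P\quad\text{with}\quad s_i-a_i=d_i\ \text{ for all }i, \tag{7a}$$
$$\text{s.t.}\quad b_k+\sum_{i\in\mathcal D_k}d_i\le N_k\quad\text{for all }k, \tag{7b}$$
$$b_k\le\sum_{i\in\mathcal D_k\cup\mathcal C_k}a_i+\sum_{i\in\mathcal O_k}s_i\quad\text{whenever }\mathcal C_k\neq\emptyset. \tag{7c}$$
Constraint (7b) leaves room for the desired messages. Constraint (7c) asks for enough randomness to fill the interference space.

**Lemma 3.** *For generic $H$, we have $\mathcal R\subseteq\mathcal R^\star$.*

*Proof:* See Appendix B. ∎

### B. The secure degrees of freedom region

Time sharing between configurations does not prove the reverse inclusion. Constraints (7b) and (7c) hold only on average, and surplus jamming in one slot does not hide a message sent in another. We therefore superpose the configurations.

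A *weighted chain* is a chain of configurations $0=F^0\subsetneq F^1\subsetneq\dots\subsetneq F^r$, where $F^r$ consists of the full spaces, together with levels $1\ge\lambda_1>\dots>\lambda_r\ge0$. At a vertex $v$, *piece* $p$ is $F^p_v/F^{p-1}_v$, and $\beta^p_v$ is its dimension. For $0\le q\le r$ put
$$\mathsf L_v(q)=\sum_{p>q}\lambda_p\beta^p_v,\qquad \mathsf U_v(q)=\sum_{p\le q}(1-\lambda_p)\beta^p_v .$$
The next lemma upgrades the average constraints to constraints at every level.

**Lemma 4.** *Let $H$ be generic, and let $(a,s,b)$ be a rational feasible point of (7). There is a weighted chain with rational levels and $\sum_p\lambda_p\beta^p=(a,s,b)$ that has the following properties. For all $k$ and all $q_i\le q$,*
$$\sum_{i\in\mathcal D_k}\big[\mathsf U_{J_i}(q_i)-\mathsf U_{S_i}(q_i)\big]\le \mathsf U_{B_k}(q). \tag{8}$$
*For all $k$ with $\mathcal C_k\ne\emptyset$ and all $q_i\ge q$,*
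$$\mathsf L_{B_k}(q)\le\sum_{i\in\mathcal D_k}\mathsf L_{J_i}(q)+\sum_{i\in\mathcal C_k\cup\mathcal O_k}\mathsf L_{S_i}(q)+\sum_{i\in\mathcal C_k}\big[\mathsf L_{J_i}(q_i)-\mathsf L_{S_i}(q_i)\big]. \tag{9}$$

*Proof:* See Appendix C. ∎

In bases adapted to this chain, the channel takes the form
$$H_{ki}=\Gamma_kA_{ki}T_i^{-1}V_i^{-1}\ \ (i\in\mathcal D_k),\qquad H_{ki}=\Gamma_kA_{ki}V_i^{-1}\ \ (i\in\mathcal C_k\cup\mathcal O_k). \tag{10}$$
Here $\Gamma_k$, $V_i$ and $V_iT_i$ are the bases at $B_k$, $S_i$ and $J_i$. The blocks of $T_i$ and $A_{ki}$ from piece $p'$ to piece $p$ vanish when $p>p'$.

Let $\ell$ be a common denominator of the levels. For $p\le p'$, replace each entry of such a block by a polynomial in a variable $z$ of degree $\ell(\lambda_p-\lambda_{p'})$. Treat all the coefficients as distinct indeterminates $\theta$, and let $\mathbb F=\mathbb C(\theta)$.

Let $\Pi_v$ be the $\mathbb F$-space of polynomial vectors whose coordinates in piece $p$ have degree less than $\ell\lambda_p$. Then $\Pi_{J_i}$, $\Pi_{S_i}$ and $\Pi_{B_k}$ have dimensions $\ell a_i$, $\ell s_i$ and $\ell b_k$. The matrix on an arrow $u\to v$ maps $\Pi_u$ into $\Pi_v$.

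The constant term $T_i(0)$ is invertible over $\mathbb F$, since it specializes to the matrix in (10). Hence $T_i\Pi_{J_i}$ has a complement $E_i$ in $\Pi_{S_i}$ that is spanned by $\ell d_i$ monomial vectors. Terminal $i$ will send $u_i+T_ij_i$, with data $u_i\in E_i$ and jamming $j_i\in\Pi_{J_i}$. Terminal $k$ then sees
$$w_k+\sum_{i\in\mathcal D_k}A_{ki}T_i^{-1}u_i, \tag{11}$$
where
$$w_k=\sum_{i\in\mathcal D_k}A_{ki}j_i+\sum_{i\in\mathcal C_k\cup\mathcal O_k}A_{ki}(u_i+T_ij_i)\in\Pi_{B_k}.$$

**Lemma 5.** *(i) If $\mathcal C_k\ne\emptyset$, then $w_k$ ranges over all of $\Pi_{B_k}$ even when $u_i=0$ for $i\in\mathcal C_k$.*

*(ii) Let $\mathcal U$ be an $\mathbb F$-subspace of $\Pi_{B_k}\oplus\bigoplus_{i\in\mathcal D_k}E_i$. If the vectors (11) formed from its elements have rank $\varrho$ over $\mathbb F(z)$, then $\dim_{\mathbb F}\mathcal U\le\ell\varrho$.*

*Proof:* See Appendix D. ∎

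Part (i) provides secrecy, and part (ii) provides decodability.

**Lemma 6.** *For almost every $H$, we have $\mathcal R^\star\subseteq\mathcal R$. The encoders need not use their received signals, and (2) can be met without the factor $1/n$.*

*Proof:* See Appendix E. ∎

**Theorem 2.** *For any number of terminals, any antenna numbers and any sets $\mathcal D_k,\mathcal C_k$, the s.d.o.f. region of the network (1) equals $\mathcal R^\star$ for almost every $H$.*

*Proof:* Lemmas 3 and 6 give the two inclusions. ∎

*Remark:* The proofs also cover almost every real $H$. Two copies of a real code form a complex code, and a nonadaptive complex code can be run over pairs of real channel uses. Theorem 2 therefore holds for the real-valued model, with normalization $\frac12\log P$.

*Remark:* The polytope $\mathcal P$ can be computed in integer arithmetic. Let $\langle\beta,\gamma\rangle=\sum_v\beta_v\gamma_v-\sum_{u\to v}\beta_u\gamma_v$. Write $\beta\hookrightarrow\alpha$ if generic matrices on the arrows, between spaces of dimensions $\alpha$, admit compatible subspaces of dimensions $\beta$. By [16], for $0\le\beta\le\alpha$ this holds if and only if $\langle\gamma,\alpha-\beta\rangle\ge0$ for all $\gamma\hookrightarrow\beta$. This recursion lists the integer vectors that generate $\mathcal P$.

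**Corollary 1.** *For almost every $H$, the region $\mathcal R$ is a rational polytope. It is the same under weak and strong secrecy. Relaying, feedback and cooperation through the channel (1) do not enlarge it.*

*Proof:* This is immediate from Theorem 2 and Lemma 6. ∎

**Corollary 2.** *Consider a multiple access wiretap channel whose users may overhear one another. The users have $T=\sum_iM_i$ transmit antennas in total. The receiver and the eavesdropper do not transmit, and they have $1\le N_b\le T$ and $1\le N_e<T$ antennas. For almost every channel, the sum s.d.o.f. is at least*
$$\Big(\frac1{N_b}+\frac1{T-N_e}-\frac1T\Big)^{-1}. \tag{12}$$
*It equals (12) if, for each $N\in\{N_b,N_e\}$, either $T\max_iM_i\le N(T-N)$, or the $M_i$ are all equal and divide $N$.*

**Corollary 3.** *Consider a source, a silent destination and $L\ge1$ full-duplex relays, all with single antennas. Suppose that each relay must remain ignorant of the message. For almost every channel, the s.d.o.f. is $1-1/L$.*

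*Proof of Corollaries 2 and 3:* See Appendix F. ∎

## V. Numerical Results

All values in this section are exact. Table I compares (4) and (5) when the relays have $m$ transmit antennas in total. It also lists the elementary bound $\min\{N_a,N_b,(N_a+m-N_e)^+\}$, which can be far from tight.

**Table I. S.d.o.f. with listening relays**

| $(N_a,N_b,N_e)$ | $m$ | One relay | $m$ relays | Elementary bound |
|---|---|---|---|---|
| (1,1,1) | 1 | 1/2 | 1/2 | 1 |
| (1,1,1) | 3 | 1 | 3/4 | 1 |
| (2,2,3) | 4 | 3/2 | 6/5 | 2 |
| (3,3,2) | 2 | 2 | 2 | 3 |

For $K$ users and single antennas everywhere, (12) gives $K(K-1)/(K(K-1)+1)$. For two users and $N$ antennas everywhere, it gives $2N/3$. These agree with the values found without cooperation in [7] and [11]. For five two-antenna users with $N_b=3$ and $N_e=4$, it gives $5/2$.

For three single-antenna users with $N_b=1$ and $N_e=2$, it gives $3/5$, and the scheme is easy to describe. Here $\ell=5$, each $T_i$ and $j_i$ is linear in $z$, and $u_i$ is constant in $z$. At the receiver, the jamming occupies the two dimensions $1,z$, and the data occupy the three dimensions $1/T_i$. At the eavesdropper, the six jamming coefficients fill the six-dimensional space of pairs of quadratics.

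## VI. Conclusion

We have determined the s.d.o.f. region of fully connected MIMO networks with listening terminals and at most one message per terminal. Structured jamming without adaptation attains the whole region. The result concerns almost every channel, independent receiver noises and strictly causal encoders. It does not cover missing links or private noiseless feedback, where adaptation can help.

## Appendix A: Proof of Lemma 1

We apply Theorem 2, whose proof does not use Section III. Index the source by $0$, and let $B_e$ be the interference space of the eavesdropper. Put $j=\sum_{i\ge1}\dim S_i$ and $e=\dim\sum_{i\ge1}G_i'S_i$, so that $c=j-e$. We use the same letters for averages.

Every configuration satisfies $\dim B_e\ge e+\dim S_0-d_0$. Hence (7c) gives $d=s_0-a_0\le d_0+c$. Also $d\le N_a$, and (7b) gives $d\le N_b-b$. Thus $d\le d^\star$.

Conversely, take an average of relay subspaces that is optimal in (3). Set $J_0=0$ and $J_i=S_i$ for $i\ge1$, and take each $B_k$ as small as (6) permits. Let $S^*=G_0^{-1}(\sum_{i\ge1}G_iS_i)$. We choose $S_0$ with average dimension $d^\star$ as follows.

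1. If $d^\star$ is at most the average of $\dim S^*$, always take $S_0\subseteq S^*$. Then $b_e\le j$.
2. Otherwise, always take $S_0\supseteq S^*$. Then $b_e=e+d^\star-d_0\le j$.

In both cases (7) holds. ∎

## Appendix B: Proof of Lemma 3

Take a sequence of codes with $P\to\infty$, $R_i/\log P\to d_i$, vanishing error probability and leakage at most $n$. Put $Q_i(t)=\lfloor X_i(t)\rfloor$ and $Q(t)=(Q_i(t))_i$. Constants do not depend on $n$ or $P$.

*Step 1: dependence balance.* Fix $i$, and let $\Theta$ be either $W_i$ or a constant. We claim that
$$\sum_tI\big(Q_i(t);\Omega_{-i}(t)\mid Q^{t-1},\Theta\big)\le Cn. \tag{13}$$
Let
$$\Delta_t=I(\Omega_i(t);\Omega_{-i}(t)\mid Q^{t-1},\Theta),\qquad \Delta_t'=I(\Omega_i(t);\Omega_{-i}(t)\mid Q^{t},\Theta).$$
Each $Q_l(t)$ is a function of $\Omega_l(t)$. By the chain rule, the $t$-th term of (13) is at most $\Delta_t-\Delta_t'$.

Given all the views, the outputs $Y_k(t)$ are independent Gaussians. Their joint divergence from the product law $\prod_k\mathcal{CN}(\sum_{l\ne k}H_{kl}Q_l(t),I)$ is at most a constant $C$, because the rounding errors are bounded. Mutual information is the least divergence from a product law, so $\Delta_{t+1}\le\Delta_t'+C$. Since $\Delta_1=0$, summing over $t$ proves (13).

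*Step 2: normalized entropies.* Let $\iota$ be an independent uniform time index. Put $x_i=Q_i(\iota)$, $\Omega_i=\Omega_i(\iota)$ and $y_k=\sum_{i\ne k}H_{ki}x_i$. For fixed linear functions $f,g$ of $(x_i)_i$ and side information $\Theta$, define
$$\hat h(f\mid g,\Theta)=\lim\frac{H(\lfloor f\rfloor\mid\lfloor g\rfloor,\Theta,\iota,Q^{\iota-1})}{\log P}.$$
The ratios are bounded, and we take all limits along one nonprincipal ultrafilter. The chain rule and monotonicity under conditioning are preserved. Moreover:

- If $f$ is a linear function of $g$, then $\hat h(f\mid g)=0$.
- By the power constraint, $\hat h(f)\le\operatorname{rank}f$.
- By (13), if $f,g$ depend only on $x_i$, and $\Theta$ is $W_i$ or a constant, then
$$\hat h(f\mid g,\Theta,\Omega_{-i})=\hat h(f\mid g,\Theta). \tag{14}$$

Define $a_i=\hat h(x_i\mid W_i)$, $s_i=\hat h(x_i)$ and $b_k=\hat h(y_k\mid W_{\mathcal D_k},\Omega_k)$.

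*Step 3: the linear constraints.* In this step we omit terms of order $o(n\log P)$. First,
$$n(s_i-a_i)\log P\le I(W_i;Q^n)\le nR_i.$$
If terminal $i$ has a message, another terminal decodes it. Fano's inequality and the divergence bound of Step 1 then give
$$nR_i\le I(W_i;\Omega_{-i}(n+1),Q^n)\le\sum_t\big[I(W_i;Q_i(t)\mid\Omega_{-i}(t),Q^{t-1})+C\big].$$
By (14), the right side equals $n(s_i-a_i)\log P$. Thus $d_i=s_i-a_i$.

The difference $Y_k(\iota)-y_k$ has bounded second moment, so $H(\lfloor y_k\rfloor\mid Y_k(\iota))=O(1)$. Also, the differential entropy of $Y_k(t)$ given the past and the current inputs is that of the noise. Therefore
$$h(Y_k^n\mid U_k,W_{\mathcal D_k})\ge\sum_th\big(Y_k(t)\mid\Omega_k(t),W_{\mathcal D_k},Q^{t-1}\big)\ge nb_k\log P. \tag{15}$$
Since $h(Y_k^n\mid U_k)\le nN_k\log P$, Fano's inequality gives (7b).

Secrecy and Fano's inequality make $I(W_{\mathcal C_k};Y_k^n\mid U_k,W_{\mathcal D_k})$ negligible. With $\Theta=(U_k,W_{\mathcal D_k\cup\mathcal C_k})$, (15) therefore yields
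$$\begin{aligned}nb_k\log P&\le h(Y_k^n\mid\Theta)+H(Q^n\mid Y_k^n,\Theta)\\&=\sum_t\big[H(Q(t)\mid Q^{t-1},Y_k^{t-1},\Theta)+h(Y_k(t)\mid Q^t,Y_k^{t-1},\Theta)\big].\end{aligned}$$
The second term in the bracket is at most a constant. In the first term, $Q_k(t)$ is determined by the conditioning. Subadditivity over $i\neq k$ now gives (7c).

*Step 4: from entropies to subspaces.* It remains to show that $(a,s,b)\in\mathcal P$. Attach to each vertex $v$ a pair $(\xi_v,\Theta_v)$. This pair is $(x_i,W_i)$ at $J_i$, $(x_i,\text{constant})$ at $S_i$, and $(y_k,(W_{\mathcal D_k},\Omega_k))$ at $B_k$. Put
$$g_v(V)=\hat h(\xi_v\mid\xi_v/V,\Theta_v).$$
This function is nondecreasing in $V$, and $0\le g_v(V)\le\dim V$.

Let $\phi$ be the matrix on an arrow $u\to v$, or the identity if $u=v$. For all subspaces $V$ at $u$ and $V'$ at $v$, we claim that
$$g_v(V'+\phi V)-g_v(V')\ge g_u(V)-g_u(V\cap\phi^{-1}V'). \tag{16}$$
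The left side equals $\hat h(\xi_v/V'\mid\xi_v/(V'+\phi V),\Theta_v)$. Add $\xi_u/V$ and $\Theta_u$ to the conditioning. For an arrow from terminal $i$ to $B_k$, add $\Omega_{-i}$ as well. The added variables determine $\Theta_v$ and $\xi_v-\phi\xi_u$. By (14), the resulting entropy is $\hat h(\phi\xi_u/V'\mid\xi_u/V,\Theta_u)$, which is the right side of (16). The case $u=v$ shows that $g_v$ is supermodular.

Let $\psi_v(\tau)=\sup_V[g_v(V)-\tau\dim V]$. This is the maximum of finitely many affine functions, one for each dimension. Outside a finite set of $\tau$, one dimension is best by a positive margin. Two distinct subspaces of that dimension cannot both be within half this margin of the supremum. Indeed, their sum and intersection have other dimensions, and this would contradict supermodularity. Hence there is a unique maximizer $F_v(\tau)$.

These maximizers form a configuration. To see this, take $V=F_u(\tau)$ and $V'=F_v(\tau)$ in (16), and let
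$$\delta=\dim(V'+\phi V)-\dim V'=\dim V-\dim(V\cap\phi^{-1}V').$$
If $\delta>0$, uniqueness makes the left side of (16) less than $\tau\delta$ and the right side greater than $\tau\delta$. Thus $\delta=0$, which means $\phi V\subseteq V'$.

Finally, $\psi_v(1)=0$ and $\psi_v'(\tau)=-\dim F_v(\tau)$. Therefore
$$\hat h(\xi_v\mid\Theta_v)=\psi_v(0)=\int_0^1\dim F_v(\tau)\,d\tau,$$
and so $(a,s,b)\in\mathcal P$. ∎

## Appendix C: Proof of Lemma 4

*Step 1: choice of the chain.* Write $(a,s,b)$ as an average of dimension vectors of configurations, maximizing the average of the squared total dimension. The configurations used are nested. Otherwise, moving weight from two incomparable ones to their sum and intersection would increase the objective. Let $\lambda_p$ be the total weight of $F^p,\dots,F^r$. This gives a weighted chain with $\sum_p\lambda_p\beta^p=(a,s,b)$.

Among all such weighted chains, choose one that minimizes $\sum_{p,v}\lambda_p^2\beta_v^p$. For each of the finitely many dimension patterns, allowing equal levels makes this a strictly convex quadratic program with rational data. A minimizer therefore exists and is rational. Pieces with equal levels are then merged.

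Let $\phi_e^p$ be the map induced on piece $p$ by an arrow $e:u\to v$. For $p<p'$, consider families of linear maps $f_v$ from piece $p$ to piece $p'$, and the operator
$$\partial^{pp'}:(f_v)_v\mapsto(\phi_e^{p'}f_u-f_v\phi_e^p)_{e:u\to v}.$$

This operator is injective. Suppose that $f\ne0$ lies in its kernel. Then $\ker f$ and $\operatorname{im}f$ are compatible with the arrows, so they refine the chain. Lower the level of (piece $p$)$/\ker f$ by a small $\epsilon$, and raise the level of $\operatorname{im}f$ by $\epsilon$. These two parts have equal dimensions at each vertex. Thus $(a,s,b)$ is unchanged while the objective decreases, a contradiction.

The operator is also surjective. Summed over $p<p'$, the dimensions of the domains give the dimension of the variety of flags with pattern $(\beta^p)$. The dimensions of the targets give the number of independent linear conditions that a fixed flag imposes on the arrow matrices. Every channel admits this pattern. By a change of basis, so does every tuple of arrow matrices in which the maps $J_i\to S_i$ are invertible. These tuples are dense, so the first sum is at least the second. Since every $\partial^{pp'}$ is injective, every one is bijective.

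*Step 2: a dichotomy.* For vertex sets $\mathcal A,\mathcal B$, let $\Phi^p$ be the block map from the pieces $p$ at $\mathcal A$ to the pieces $p$ at $\mathcal B$. Its blocks are $\phi_e^p$ on arrows, the identity at vertices of $\mathcal A\cap\mathcal B$, and zero elsewhere. Let $p<p'$, and suppose that $\Phi^p\xi=0$ and $\eta\Phi^{p'}=0$. Then
$$\xi_u=0\ \text{ or }\ \eta_v=0\qquad\text{for each arrow }u\to v\text{ from }\mathcal A\text{ to }\mathcal B. \tag{17}$$
Otherwise, choose a map $\chi$ with $\eta_v\chi\xi_u\ne0$. Choose $f$ so that $\partial^{pp'}f$ equals $\chi$ on this arrow and zero on the others. Then $\eta_v\chi\xi_u=\eta(\Phi^{p'}f-f\Phi^p)\xi=0$, a contradiction.

Let $T_i^p$ be the map induced by $J_i\to S_i$. Applying (17) to this arrow alone gives
$$T_i^p\text{ is injective or }T_i^{p'}\text{ is surjective}\qquad(p<p'). \tag{18}$$
Hence the sequence $\beta_{J_i}^p-\beta_{S_i}^p$ has no negative term after a positive one. It follows that the bracket in (8) is largest at $q_i\in\{0,q\}$. Likewise, the bracket in (9) is smallest at $q_i\in\{q,r\}$. Below we write $x^p=\sum_{v\in\mathcal A}\beta_v^p-\sum_{v\in\mathcal B}\beta_v^p$.

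*Step 3: proof of (8).* Let $\mathcal I=\{i\in\mathcal D_k:\mathsf U_{J_i}(q)>\mathsf U_{S_i}(q)\}$. By (18), $T_i^{p'}$ is surjective for $i\in\mathcal I$ and $p'>q$. Take
$$\mathcal A=\{J_i:i\in\mathcal I\},\qquad\mathcal B=\{B_k\}\cup\{S_i:i\in\mathcal I\}.$$
It suffices to show that $\sum_{p\le q}(1-\lambda_p)x^p\le0$. By (7b), the sum over all $p$ is at most zero. A failure would therefore give $p\le q<p'$ with $x^p>0>x^{p'}$, and hence nonzero $\xi,\eta$ as in Step 2. Surjectivity of the $T_i^{p'}$ forces $\eta_{B_k}\ne0$. Then (17) gives $\xi=0$, a contradiction.

*Step 4: proof of (9).* Let $\mathcal I=\{i\in\mathcal C_k:\mathsf L_{J_i}(q)<\mathsf L_{S_i}(q)\}$. By (18), $T_i^p$ is injective for $i\in\mathcal I$ and $p\le q$. Take
$$\mathcal A=\{J_i:i\in\mathcal D_k\cup\mathcal I\}\cup\{S_i:i\in\mathcal C_k\cup\mathcal O_k\},\qquad\mathcal B=\{B_k\}\cup\{S_i:i\in\mathcal I\}.$$
It suffices to show that $\sum_{p>q}\lambda_px^p\ge0$. The sum over all $p$ is nonnegative, by (7c) and $s_i\ge a_i$. A failure again gives $p\le q<p'$ and nonzero $\xi,\eta$. The identity blocks force $\eta_{B_k}\ne0$. By (17), $\xi$ vanishes except possibly at the vertices $J_i$ with $i\in\mathcal I$. There $T_i^p\xi_{J_i}=0$, so $\xi=0$, a contradiction. ∎

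## Appendix D: Proof of Lemma 5

We first prove a matching property of polynomials. Let $\mathbb C[z]_c$ denote the polynomials of degree less than $c$.

*Claim.* Consider a bipartite graph of suppliers $u$ and consumers $v$, with nonnegative integer weights such that $c_u\le c_v$ on every edge. Suppose that every set of consumers weighs at most as much as its neighborhood. Then there are polynomials $g_{vu}$ on the edges, of degree at most $c_v-c_u$, such that the matrix $(g_{vu})$ maps $\bigoplus_u\mathbb C[z]_{c_u}$ onto $\bigoplus_v\mathbb C[z]_{c_v}$.

*Proof of the claim.* By the max-flow min-cut theorem, some integer flow delivers $c_v$ to each consumer and draws at most $c_u$ from each supplier. After cancelling cycles, its support is a forest.

We choose a set $Z_w\subset\mathbb C$ of size $c_w$ for each node $w$. For each forest edge $e=uv$, we choose a set $Z_e$ whose size is the flow on $e$. We require that $Z_e\subseteq Z_u\subseteq Z_v$, and that the sets $Z_e$ at any one node are disjoint. These sets can be built outward from a root. A new consumer enlarges its parent's set. A new supplier takes a subset of its parent's set that contains $Z_e$. In either case, the remaining edges of the new node fit in the complement of $Z_e$.

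Put $\pi_w=\prod_{\zeta\in Z_w}(z-\zeta)$. Let $g_{vu}=\gamma_{vu}\pi_v/\pi_u$ on forest edges, and let $g_{vu}=0$ elsewhere. In the bases $\{\pi_w/(z-\zeta):\zeta\in Z_w\}$, the map splits into one block for each $\zeta$, with entries $\gamma_{vu}$. The edges with $\zeta\in Z_e$ form a matching that covers all rows of this block. For generic $\gamma$, every block therefore has full row rank. This proves the claim.

*Part (i).* Consider the map
$$(j,x)\mapsto\Big(\sum_{i\in\mathcal D_k}A_{ki}j_i+\sum_{i\in\mathcal C_k\cup\mathcal O_k}A_{ki}x_i,\ \ (\Lambda_ix_i-T_ij_i)_{i\in\mathcal C_k}\Big),$$
where $j_i\in\Pi_{J_i}$ and $x_i\in\Pi_{S_i}$. Here $\Lambda_i:\Pi_{S_i}\to\Pi_{S_i}$ is an auxiliary polynomial matrix that obeys the same degree rule as $T_i$.

Give each coordinate in piece $p$ the weight $\ell\lambda_p$. Any set of consumers can be enlarged, without changing its neighborhood, to all pieces $p>q$ of $B_k$ and all pieces $p>q_i$ of $S_i$. When all $q_i\ge q$, the hypothesis of the claim is (9). If some $q_i<q$, the net contribution of terminal $i$ is $\mathsf L_{J_i}(q_i)\ge\mathsf L_{J_i}(q)$, so this case follows from $q_i=q$. The map is therefore onto for generic complex coefficients.

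The admissible matrices $\Lambda_i$ form a finite-dimensional algebra with identity, so a generic one has an admissible inverse. Setting the second output to zero gives $x_i=\Lambda_i^{-1}T_ij_i$, and $\Lambda_i^{-1}T_i$ is an admissible value of $T_i$. Thus the map
$$(j,x)\mapsto\sum_{\mathcal D_k}A_{ki}j_i+\sum_{\mathcal C_k}A_{ki}T_ij_i+\sum_{\mathcal O_k}A_{ki}x_i$$
is onto for one value of $\theta$, and hence over $\mathbb F$. Every $x_i\in\Pi_{S_i}$ has the form $u_i+T_ij_i$, so (i) follows.

*Part (ii).* Define $\Pi_v'$ like $\Pi_v$, with $1-\lambda_p$ in place of $\lambda_p$. Let $[f,g]$ be the coefficient of $z^{\ell-1}$ in $f^{\mathsf T}g$. Modulo $z^\ell$, this pairing is nondegenerate, and $\Pi_v'$ is the annihilator of $\Pi_v$. With the weights $\ell(1-\lambda_p)$, the claim and (8) show that
$$(g,(g_i))\mapsto(A_{ki}^{\mathsf T}g+T_i^{\mathsf T}g_i)_{i\in\mathcal D_k}$$
maps $\Pi_{B_k}'\oplus\bigoplus_{\mathcal D_k}\Pi_{S_i}'$ onto $\bigoplus_{\mathcal D_k}\Pi_{J_i}'$.

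The vectors (11) have no pole at $z=0$. In a $\varrho$-dimensional $\mathbb F(z)$-subspace, such vectors form a free module of rank $\varrho$ over the local ring at $0$. Modulo $z^\ell$, they therefore span at most $\ell\varrho$ dimensions over $\mathbb F$. It suffices to show that (11) vanishes modulo $z^\ell$ only if $w_k=0$ and all $u_i=0$.

Suppose that it vanishes. Let $f_i$ be the power series $T_i^{-1}u_i$, truncated to degree less than $\ell$. For all $g,g_i$ as above,
$$\sum_i[A_{ki}^{\mathsf T}g+T_i^{\mathsf T}g_i,\ f_i]=-[g,w_k]+\sum_i[g_i,u_i]=0.$$
By surjectivity, $f_i\in\Pi_{J_i}$. Then $T_if_i$ has degree less than $\ell$, so it equals $u_i$. Since $E_i\cap T_i\Pi_{J_i}=0$, we get $u_i=0$, and then $w_k=0$. ∎

## Appendix E: Proof of Lemma 6

We use the following upper bound of Aka, Breuillard, Rosenzweig and de Saxcé [21, Theorem 1.5].

*Let $\Xi(x)$ be a real matrix that depends analytically on $x$ in a connected open set. For a real subspace $V$, let $\varrho(V)=\max_x\dim\Xi(x)V$. Suppose that $\dim V\le\kappa\varrho(V)$ for all $V$. Then, for almost every $x$ and every $\epsilon>0$, there is $c>0$ such that*
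$$\|\Xi(x)v\|\ge c\|v\|^{-(\kappa-1+\epsilon)}\quad\text{for all nonzero integer vectors }v. \tag{19}$$

By time sharing, it suffices to achieve each vertex of $\mathcal R^\star$. Such a vertex comes from a rational feasible point of (7), so Lemmas 4 and 5 apply.

*Step 1: minimum distance.* Fix an integer $m$. Let $\mu$ and $\mu'$ count the monomials in $\theta$ of degree at most $m$ and $m+2$, so that $\mu'/\mu\to1$ as $m\to\infty$. Put $\kappa=\ell\mu'$.

Consider the tuples $(w_k,(u_i)_{i\in\mathcal D_k})$ whose coordinates in the monomial bases are polynomials in $\theta$ of degree at most $m+2$. Let $\Xi_k(\theta,z)$ send the complex coefficients of such a tuple to the value of (11).

Let $V$ be a complex subspace of these tuples, and let its $\mathbb F$-span have dimension $D$. Projection on some $D$ coordinates is injective on that span, so $\dim_{\mathbb C}V\le D\mu'$. By Lemma 5(ii), $\dim V\le\kappa\varrho(V)$.

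The same bound holds for real subspaces. The function $\kappa\varrho(V)-\dim_{\mathbb R}V$ is submodular and invariant under multiplication by $\sqrt{-1}$. If $V$ minimizes it, then so does the complex subspace $V+\sqrt{-1}\,V$.

Formula (10) defines a rational map from the parameters $(\Gamma,V,\theta,z)$ onto the space of channels. It is a submersion on a nonempty Zariski open set $\mathcal X$, and the image of $\mathcal X$ contains a nonempty Zariski open set of channels. Inequality (19) holds for all $k$ and $m$ at almost every point of $\mathcal X$. By Fubini's theorem in submersion charts, almost every $H$ has a representation (10) at such a point. We fix one.

For real $H$, replace $\mathcal X$ by the preimage of the real channels. In holomorphic submersion charts, this preimage has the form $\mathbb R^{g}\times\mathbb C^{g'}$. No nonzero holomorphic minor vanishes on an open part of it. The ranks $\varrho(V)$ of complex subspaces are therefore unchanged, and the same argument applies.

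*Step 2: modulation.* Let each coordinate of $u_i$ and $j_i$ be a polynomial in $\theta$ of degree at most $m$. Its $\mu$ coefficients, called symbols, are Gaussian integers with real and imaginary parts in $\{0,\dots,Q-1\}$. The jamming symbols are independent and uniform. Terminal $i$ sends
$$X_i=Q^{\kappa-1+2\epsilon}\,V_i\,(u_i+T_ij_i)(\theta,z).$$
We take the largest $Q$ that the power constraint allows, so that $\log P=(2\kappa+4\epsilon)\log Q+O(1)$.

The coordinates of $w_k$ have degree at most $m+2$ in $\theta$, with Gaussian integer coefficients of size $O(Q)$. By (19), distinct tuples $(w_k,u_{\mathcal D_k})$ are received at distance at least a constant times $Q^\epsilon$. Terminal $k$ thus recovers $u_{\mathcal D_k}$ in each channel use with error probability at most some $\eta=\eta(Q)\to0$.

Over $n$ channel uses, draw $u_i^n$ uniformly from a code $\mathcal K_i$ of relative Hamming distance at least $5\eta$, whose size is a power of two. By the Gilbert–Varshamov bound, the redundancy can be taken to be $n\cdot o(\log Q)$. For fixed $Q$, the block error probability tends to zero as $n\to\infty$.

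*Step 3: secrecy.* Fix $k$ with $\mathcal C_k\ne\emptyset$. By Lemma 5(i), there are $\ell b_k$ input coordinates, none in $u_{\mathcal C_k}$, that are determined by $w_k$ and the remaining coordinates. They carry $\ell b_k\mu$ symbols per channel use. Allowing for the redundancy of the codes,
$$\Pr(w_k^n\mid u_{\mathcal C_k}^n)\le Q^{-2n\ell b_k\mu}\,2^{n\cdot o(\log Q)}.$$
On the other hand, $w_k^n$ takes at most $(CQ)^{2n\ell b_k\mu'}$ values. Let $i\in\mathcal C_k$. The probability of guessing $u_i^n$ from $\Theta_{ki}=(w_k^n,u^n_{\mathcal C_k\setminus i})$ is then at most $2^{n\sigma}/|\mathcal K_i|$, where
$$\sigma=2\ell(\mu'-\mu)\max_kN_k\log Q+o(\log Q).$$

Let $nR_i=\lfloor\log|\mathcal K_i|-n\sigma-n\rfloor$, and send no message if this is not positive. A uniformly random partition of $\mathcal K_i$ into $2^{nR_i}$ equal classes is a universal hash. Let $W_i$ be the class of $u_i^n$. By the leftover hash lemma [22], the expected variational distance of $(W_i,\Theta_{ki})$ from the product of its marginals is at most
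$$\tfrac12\big(2^{nR_i}\,2^{n\sigma}/|\mathcal K_i|\big)^{1/2}\le2^{-n/2}.$$
Hence one fixed partition gives distance at most $K2^{-n/2}$ for all $k$, and so $I(W_i;\Theta_{ki})\to0$. The encoder picks a uniform codeword from the class of its message.

The chain rule now gives $I(W_{\mathcal C_k};w_k^n)\to0$. The pair $(U_k,Y_k^n)$ is a function of $w_k^n$ and $(U_k,u_{\mathcal D_k}^n,Z_k^n)$. The latter triple is independent of $(w_k^n,W_{\mathcal C_k})$. Therefore $I(W_{\mathcal C_k};U_k,Y_k^n)\to0$.

Finally,
$$\liminf_{P\to\infty}\frac{R_i}{\log P}\ge\frac{\ell d_i\mu-\ell(\mu'-\mu)\max_kN_k}{\ell\mu'+2\epsilon}.$$
The right side tends to $d_i$ as $m\to\infty$. ∎

## Appendix F: Proof of Corollaries 2 and 3

*Corollary 2.* Take the users' own spaces $B_k$ to be full, since they are unconstrained. Put
$$s=\frac{N_bT}{T(T-N_e)+N_bN_e}\le1,\qquad a=\frac{N_es}{T}.$$
Give weight $a$ to the full configuration. Give weight $s-a$ to the configuration in which all $S_i$ and the eavesdropper's space are full, while all $J_i$ and the receiver's space are zero. Give the remaining weight to the configuration in which all these spaces are zero. This point satisfies (7), and its sum $T(s-a)$ equals (12).

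For the converse, consider a receiver with $N\in\{N_b,N_e\}$ antennas. Suppose that user subspaces of dimensions $x_iM_i$ map into a subspace of dimension $yN$. Let $x=\sum_ix_iM_i/T$. We claim that $y\ge x$.

If the $M_i$ all equal a divisor $M$ of $N$, then any $N/M$ users have independent images. The claim follows by averaging over such sets of users. In the other case, the dimension count of Appendix C gives
$$\sum_iM_i^2x_i(1-x_i)+N^2y(1-y)\ge TNx(1-y).$$
By concavity, the first term is at most $T\max_iM_i\,x(1-x)$. If $x>y$, dividing by $x(1-y)$ gives $T\max_iM_i+N^2>TN$, contrary to the hypothesis. This proves the claim.

For any feasible point, put $a=\sum_ia_i/T$, $s=\sum_is_i/T$ and $D=T(s-a)$. The claim and (7) give $D+N_ba\le N_b$ and $N_es\le Ta$. The latter is equivalent to $a\ge DN_e/(T(T-N_e))$. Substituting it in the former shows that $D$ is at most (12). ∎

*Corollary 3.* Index the source by $0$, and let $b$ be the interference dimension at the destination. By (6), $b_k\ge s_0$ at each relay $k$, and $s_i\le b$ for each relay $i$. Thus (7) gives
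$$d\le(L-1)b\le(L-1)(1-d),$$
that is, $d\le1-1/L$.

For $L\ge2$, take $J_0=0$, $J_i=S_i$ at the relays, and each $B_k$ as small as possible. Activate the source and all relays with weight $1/L$, the source alone with weight $(L-2)/L$, and no terminal otherwise. This point satisfies (7) with $d=1-1/L$. ∎
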